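\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Lo}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title[A short proof of a discrete mean value theorem]
{A short proof of a discrete mean value theorem for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Benli, Elma and Ng for the sum
\[
\sum_{0<\Im(\rho)\le T}\zeta(\rho+\alpha)X(\rho)Y(1-\rho),
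\]
where $X$ and $Y$ are Dirichlet polynomials of length $O(T^{\vartheta})$ with
$\vartheta<1/2$. We recover both of their error terms in the full range, remove
their submultiplicativity hypothesis, and sharpen the conditional bound. The
main simplification is that Heath-Brown's identity, and the case analysis that
follows it, are replaced by a few lines of algebra modulo an ideal of the
Dirichlet convolution ring.
\end{abstract}

\maketitle

\section{Introduction}

Mean values taken over the zeros of $\zeta(s)$ are used to count simple zeros
(see \cite{CGG}, \cite{BHB}, \cite{Xu}) and to bound moments of $\zeta'(\rho)$
from below (see \cite{HLZ}, \cite{BEN}). This article concerns the sum
\[
S(\alpha,T,X,Y):=\sum_{0<\gamma\le T}\zeta(\rho+\alpha)X(\rho)Y(1-\rho),
\]
in which the nontrivial zeros $\rho=\beta+i\gamma$ are counted with
multiplicity,
\[
X(s)=\sum_{n\le N}\frac{x(n)}{n^s},\qquad Y(s)=\sum_{n\le N}\frac{y(n)}{n^s},
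\]
and, for a fixed $\vartheta<1/2$,
\begin{equation}\label{ranges}
1\le N\ll T^{\vartheta},\qquad \alpha\in\mathbb{C},\qquad
|\alpha|\le\frac{1}{15\log T}.
\end{equation}
Benli, Elma and Ng \cite[Theorem 1.1]{BEN} evaluated this sum with two
different error terms. One of them rests on the following hypothesis, in which
$\Theta\in[\frac12,1)$ is fixed.

\begin{conj}[GRH($\Theta$)]
No Dirichlet $L$-function vanishes in the half-plane $\Re(s)>\Theta$.
\end{conj}

The other is unconditional. It requires that, for some fixed $C_0$,
\begin{equation}\label{divbound}
x(n),\ y(n)\ll(\tau(n)\log T)^{C_0},
\end{equation}
where $\tau$ is the divisor function. We prove their theorem in the following
form.

\begin{theorem}\label{mainthm}
Assume \eqref{ranges}. Let $x,y$ be complex sequences supported on $n\le N$,
and put $s_{-\alpha}(n):=n^{-\alpha}$. For large $T$,
\begin{equation}\label{formula}
\begin{split}
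S(\alpha,T,X,Y)
&=\frac{T}{2\pi}\log\Big(\frac{T}{2\pi e}\Big)
\sum_{n\le N}\frac{(s_{-\alpha}*x)(n)y(n)}{n}
-\frac{T}{2\pi}\sum_{n\le N}\frac{(\Lambda*s_{-\alpha}*x)(n)y(n)}{n}\\
&\qquad+\sum_{g\le N}\sum_{\substack{h,k\le N/g\\(h,k)=1}}
\frac{y(gh)x(gk)}{ghk}\,\mathcal{F}_{\alpha,h,k}(T)+\tilde{\E},
\end{split}
\end{equation}
where $\mathcal{F}_{\alpha,h,k}(T)$ is given by \eqref{defF} and $\tilde{\E}$
satisfies the following bounds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{divbound} holds, then $\tilde{\E}\ll T(\log T)^{-A}$ for every
$A>0$.
\item If \textup{GRH($\Theta$)} holds, then for every $\e>0$,
\[
\tilde{\E}\ll T^{\Theta+\e}\big\|n^{\Theta-\frac12}x(n)\big\|_1
\Big\|\frac{y(n)}{n^{\Theta}}\Big\|_1
+T^{\frac12+\e}\Big(\|x\|_1\Big\|\frac{y(n)}{n}\Big\|_1
+\|y\|_1\Big\|\frac{x(n)}{n}\Big\|_1\Big).
\]
This is $O(T^{\Theta+\e}N^{\frac32+\delta_1+\delta_2})$ when
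$x(n)\ll n^{\delta_1}$ and $y(n)\ll n^{\delta_2}$ with $\delta_1,\delta_2\ge0$.
\end{enumerate}
\end{theorem}

Here $\|z\|_1=\sum_n|z(n)|$ and, with $\Phi(s,k):=\prod_{p\mid k}(1-p^{-s})$,
\begin{equation}\label{defF}
\mathcal{F}_{\alpha,h,k}(T):=\frac{T}{2\pi}\bigg(
\frac{\one_{k=1}}{h^{\alpha}}\frac{\zeta'}{\zeta}(1+\alpha)
-\frac{\Lambda(k)}{h^{\alpha}\Phi(1+\alpha,k)}
-\frac{k}{\varphi(k)}\Phi(\alpha,k)\zeta(1-\alpha)
\frac{(\frac{T}{2\pi k})^{-\alpha}}{1-\alpha}\bigg).
\end{equation}
The singularity at $\alpha=0$ is removable: two poles cancel if $k=1$, and
$\Phi(0,k)=0$ if $k>1$.

\begin{remark}
Theorem \ref{mainthm} contains \cite[Theorem 1.1]{BEN}. The main terms are
identical. The divisor bounds assumed there imply \eqref{divbound}, since
$\tau_j(n)\le\tau(n)^j$. The conditional bound there has
$\|n^{1/2}x(n)(1*|y|)(n)\|_1$ in place of $\|n^{\Theta-1/2}x(n)\|_1$, and one
further nonnegative term. It is stated under the additional hypotheses
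$x(mn)\ll|x(m)x(n)|$ and $y(mn)\ll|y(m)y(n)|$. Unless $y$ vanishes identically,
the case $m=1$ forces $|y(1)|\gg1$. Hence $(1*|y|)(n)\gg1$, and our bound
implies that one. Finally, the exponent $\frac32+\delta_1+\delta_2$ is smaller
than the exponent $\frac52-\Theta+\delta_1+2\delta_2$ of \cite{BEN}.
\end{remark}

The proof in \cite{BEN} introduces a second shift to make the coefficients
multiplicative, and later differentiates with respect to it. It applies
Perron's formula separately to the main term, to the characters of small
conductor, and to the conditional error term. For the hardest part, the
characters of large conductor, it outlines an argument and refers to Heap, Li
and Zhao \cite[Proposition 11]{HLZ}, who follow Bui and Heath-Brown \cite{BHB}.
In \cite{BHB}, Heath-Brown's identity produces a convolution of nine functions.
These are localized dyadically and then regrouped in several cases according to
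their lengths.

The proof below uses no second shift, and it applies Perron's formula once. The
large conductors are treated in full, and only convolutions of two functions
have to be estimated. We also do without Shiu's theorem, the mean value theorem
for Dirichlet polynomials and the P\'olya--Vinogradov inequality. The results
that we quote are classical, and they are stated in Sections \ref{prelim} and
\ref{lemmas}.

\subsection{Sketch of the proof}
By linearity it is enough to study $\sum_\rho\zeta(\rho+\alpha)(h/k)^{\rho}$.
Contour integration gives the first line of \eqref{formula} and leaves the
exponential sums
\[
\sum_{n\le kT/2\pi h}c(n)e(nh/k),\qquad\text{where}\quad
c(n):=\sum_{m\mid n}\frac{\Lambda(m)}{m^{\alpha}},\quad e(\xi):=e^{2\pi i\xi}.
\]
We write $e=e^{\flat}+e^{\sharp}$ as functions on $\mathbb{Q}/\mathbb{Z}$,
where the two parts come from the Dirichlet characters of small and of large
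conductor. Since this splitting does not depend on how a fraction is written,
we may arrange the variables differently in the two parts.

In the part with $e^{\flat}$ we keep $h$ and $k$ fixed, so $x$ and $y$ play no
role. Two simple poles give $\mathcal{F}_{\alpha,h,k}(T)$ directly in the form
\eqref{defF}. Under GRH($\Theta$) all conductors may be counted as small, and
the proof ends here.

The part with $e^{\sharp}$ is the value $\E(a)$ of a linear functional $\E$ at
$a=1*(\Lambda s_{-\alpha})*(ys_{-\alpha})$. The functions $f$ such that
$\E(f*g)$ is small for every $g$ form an ideal. We call $f$ \emph{tame} if it
is congruent, modulo this ideal, to its restriction to $n\le(NT)^{1/3}$. The
large sieve implies that tame functions are closed under convolution. Together
with the periodicity of $e^{\sharp}$, it also implies that smooth functions
such as $1$ and $\log$ are tame. The relation $\Lambda*1=\log$ then shows that
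$\Lambda$ is tame, and the same follows for $a$.

\subsection{A history of the method}
The use of contour integration and stationary phase for such sums goes back to
Gonek \cite{Go}. Fujii \cite{F1} treated the case $X=Y=1$ with $\alpha$
imaginary. Formulae like our Theorem \ref{onefraction}, for derivatives of
$\zeta$, were given by Fujii \cite{F2} and Pearce-Crump \cite{PC}. The
expansion in Dirichlet characters, and the division of the conductors at a
power of $\log T$, are due to Conrey, Ghosh and Gonek \cite{CGG}. Ng \cite{Ng}
applied their method to general coefficients; see \cite[Section 1]{BEN} for
corrections to these two papers. A conditional error term of the shape
$T^{1/2+\e}N^{3/2}$ is noted in \cite{HLZ} for the second moment. The recent
preprint \cite{OAI} asserts GRH($7/8$). We do not use it. In any case (ii) does
not imply (i), because for coefficients of size $1$ it is useful only when
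$\vartheta<\frac23(1-\Theta)$.

The two estimates in Lemma \ref{types} are the usual Type II and Type I bounds,
and their closest counterparts are in \cite[Section 3]{BHB}. The idea of
proving estimates of Bombieri--Vinogradov type by closure under convolution is
Motohashi's \cite{Mo}. The relation \eqref{lambdaid} is the first step in the
derivation of Vaughan's identity (see \cite{Va} and \cite[Section 3]{FI}). What
we add is the formulation in terms of truncation modulo an ideal, which makes
it unnecessary to expand any identity or to sort any factors.

\section{Conventions, Notation, and Standard Estimates}\label{prelim}

We write $s=\sigma+it$, $\Lo:=\log T$ and $\kappa:=1+1/\Lo$. We take $T$ so
large that $2\pi N\le T^{1/2}$. The small positive number $\e$ need not be the
same at each occurrence. Implied constants may depend on $\e$, $\vartheta$,
$\Theta$, on the fixed numbers $A$ and $B$, and on the constants in the
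hypotheses, but not on $\alpha$. We use without comment that
$|\xi^{\alpha}|\asymp\xi^{1/\Lo}\asymp1$ for $T^{-3}\le\xi\le T^3$, and that
\[
|c(n)|,\ |(\Lambda*s_{-\alpha})(n)|\le n^{|\alpha|}\log n,\qquad
\sum_{n\ge1}n^{|\alpha|-\kappa}\log(nT)\ll\Lo^2 .
\]

\subsection{The zeta function}
We write the functional equation as $\zeta(s)=\Delta(s)\zeta(1-s)$. With
Stirling's formula it gives
\begin{equation}\label{logder}
-\frac{\zeta'}{\zeta}(1-s)=\log\frac{t}{2\pi}+\frac{\zeta'}{\zeta}(s)+O(1/t)
\qquad(\sigma=\kappa,\ t\ge1).
\end{equation}
The convexity bound gives $\zeta(s)\ll T^{1/2+\e}$ for $\sigma\ge-1/\Lo$ and
$\frac12\le t\le2T$. There are $O(\Lo)$ zeros with $T<\gamma\le T+1$, and there
is a $T_1\in[T,T+1]$ such that $(\zeta'/\zeta)(\sigma\pm iT_1)\ll\Lo^2$ for
$-1\le\sigma\le2$; see \cite[Chapters 15 and 17]{Da}.

\subsection{Characters and $L$-functions}
For a character $\chi$ modulo $v$, let
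$G(\chi):=\sum_{b\bmod v}\chi(b)e(b/v)$. Then $|G(\chi)|\le(\cond\chi)^{1/2}$,
and $G(\chi)=\mu(v)$ if $\chi$ is principal \cite[Section 9.2]{MV}. By
orthogonality,
\begin{equation}\label{gauss}
e(b/v)=\frac{1}{\varphi(v)}\sum_{\chi\bmod v}G(\overline{\chi})\chi(b)
\qquad\text{if }(b,v)=1.
\end{equation}
We need two facts about a primitive character $\psi$ modulo $q\ge1$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} There is an absolute constant $\eta\in(0,1)$ with the following
property. If $B$ is fixed, $T$ is large and $q\le\Lo^B$, then $L(s,\psi)\neq0$
for $\sigma\ge1-2\eta/\sqrt{\Lo}$, $|t|\le2\exp(\sqrt{\Lo})$. At the points of
this region with $|s-1|\ge1/\Lo$, both $L(s,\psi)$ and $(L'/L)(s,\psi)$ are
$O(\Lo)$.
\item\label{L2} If GRH($\Theta$) holds and $q\le T$, then $L(s,\psi)$ and
$(L'/L)(s,\psi)$ are $O(T^{\e})$ for $\sigma\ge\Theta+\e/2$, $|t|\le2T^2$,
$|s-1|\ge1/\Lo$.
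\end{enumerate}
The first is the classical zero-free region combined with Siegel's theorem
\cite[Chapters 6 and 11]{MV}. The second is Littlewood's bound. Its proof by
the Borel--Carath\'eodory and three circles theorems \cite[Section 14.2]{Ti}
applies with $\Theta$ in place of $\frac12$ and $q(|t|+2)$ in place of $t$.

\subsection{Divisor-bounded functions}
Arithmetic functions may depend on $T$ and on the other data of Theorem
\ref{mainthm}. Let $\Ring$ be the set of those $f$ which satisfy
$f(n)\ll(\tau(n)\Lo)^{C}$ for $n\le T^2$, for some fixed $C$ and uniformly in
these data. This is a commutative ring under addition and Dirichlet
convolution, and it contains $1$, $\log$, $\mu$, $\Lambda$ and their pointwise
products with $s_{-\alpha}$. We freely use the bounds
\[
\tau(mn)\le\tau(m)\tau(n),\quad \tau(n)\ll n^{\e},\quad
\frac{n}{\varphi(n)}\ll\log2n,\quad
\sum_{n\le z}\tau(n)^C\ll z(\log2z)^{O(1)}.
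\]

\section{Lemmas}\label{lemmas}

We quote three standard tools. The first is Gonek's stationary phase estimate
\cite[Lemma 2]{Go}. As stated here, it is the complex conjugate of
\cite[Lemma 1]{CGG} on the line $\sigma=\kappa$.

\begin{lemma}\label{gonek}
Uniformly for real $r>0$,
\[
\frac{1}{2\pi}\int_1^T\Delta(1-\kappa+it)\,r^{-\kappa+it}\,dt
=\one_{r\le T/2\pi}\,e(r)
+O\bigg(r^{-\kappa}\Big(T^{1/2}+\frac{T^{3/2}}{|T-2\pi r|+T^{1/2}}\Big)\bigg).
\]
\end{lemma}

The second is Perron's formula \cite[Corollary 5.3]{MV}.

\begin{lemma}\label{perron}
Suppose that $D(s)=\sum_r b(r)r^{-s}$ has abscissa of absolute convergence less
than $\kappa$. For $z,V\ge2$,
\[
\sum_{r\le z}b(r)-\frac{1}{2\pi i}\int_{\kappa-iV}^{\kappa+iV}D(s)\frac{z^s}{s}\,ds
\ll\sum_{z/2<r<2z}|b(r)|\min\Big(1,\frac{z}{V|z-r|}\Big)
+\frac{z^{\kappa}}{V}\sum_{r\ge1}\frac{|b(r)|}{r^{\kappa}} .
\]
\end{lemma}

The third is the large sieve in bilinear form; see \cite[Lemma 2]{Va} or
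\cite[Chapter 28]{Da}. The asterisk restricts the sum to primitive characters.

\begin{lemma}\label{sieve}
Let $M_1,M_2,R\ge1$, and let $b_1,b_2$ be complex sequences supported on
$[1,M_1]$ and $[1,M_2]$. Then
\[
\sum_{q\le R}\ \sumstar_{\psi\bmod q}\max_z
\Big|\sum_{mn\le z}b_1(m)b_2(n)\psi(mn)\Big|
\ll\log(2M_1M_2)\prod_{j=1}^2\Big((M_j+R^2)\sum_m|b_j(m)|^2\Big)^{1/2}.
\]
\end{lemma}

\section{Proof of Theorem \ref{mainthm}}

All terms of \eqref{formula} are continuous in $\alpha$, and our estimates are
uniform. We may therefore assume from now on that $\alpha\ne0$. We begin with a
single term of $X(\rho)Y(1-\rho)$.

\begin{theorem}\label{onefraction}
Let $u=h/k$, where $h,k\le N$ are natural numbers. Then
\begin{align*}
\sum_{0<\gamma\le T}\zeta(\rho+\alpha)u^{\rho}
&=\one_{u\in\mathbb{N}}\,\frac{T}{2\pi}
\Big(s_{-\alpha}(u)\log\frac{T}{2\pi e}-(\Lambda*s_{-\alpha})(u)\Big)\\
&\qquad-u^{1-\alpha}\sum_{nu\le T/2\pi}c(n)e(nu)+O\big((1+u)T^{1/2+\e}\big).
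\end{align*}
\end{theorem}

\begin{proof}
We integrate $F(s):=-\frac{\zeta'}{\zeta}(1-s)\zeta(s+\alpha)u^s$ in the
positive direction around the rectangle bounded by $t=1$, $t=T_1$,
$\sigma=\kappa$ and $\sigma=1-\kappa-\Re(\alpha)$. The zeros $\rho$ and
$1-\rho$ have the same multiplicity, so the residues add up to
$\sum_{0<\gamma\le T_1}\zeta(\rho+\alpha)u^{\rho}$. We have
$\zeta(s+\alpha)u^s\ll(1+u)T^{1/2+\e}$ between the two vertical lines for
$\frac34\le t\le T+2$, and $(\zeta'/\zeta)(1-s)\ll\Lo^2$ on these lines and on
the horizontal sides. Within the stated error we may therefore discard the
horizontal sides and the zeros with $\gamma>T$, and take the vertical sides to
be $s=\kappa+it$ and $s=1-\kappa-\alpha+it$ with $1\le t\le T$.

By \eqref{logder}, the right side contributes
\[
\frac{1}{2\pi}\sum_{n\ge1}\int_1^T
\Big(s_{-\alpha}(n)\log\frac{t}{2\pi}-(\Lambda*s_{-\alpha})(n)\Big)
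\Big(\frac un\Big)^{\kappa+it}dt+O(u\Lo^2).
\]
The term $n=u$, if there is one, gives the first main term with an error
$O(\Lo)$. For the other terms $|\log(u/n)|=|\log(h/nk)|\ge1/(2N)$, so after an
integration by parts they total $O(uN\Lo^2)$.

On the left side the functional equation gives
\begin{align*}
F(1-\kappa-\alpha+it)
&=-\frac{\zeta'}{\zeta}(\kappa+\alpha-it)\,\zeta(\kappa-it)\,
\Delta(1-\kappa+it)\,u^{1-\kappa-\alpha+it}\\
&=u^{1-\alpha}\Delta(1-\kappa+it)\sum_{n\ge1}c(n)(nu)^{-\kappa+it}.
\end{align*}
This side is traversed downwards, so Lemma \ref{gonek} yields the second main
term, with an error
\[
\ll\sum_{n\ge1}\frac{|c(n)|}{n^{\kappa}}
\Big(T^{1/2}+\frac{T^{3/2}}{|T-2\pi nu|+T^{1/2}}\Big).
\]
The terms with $|T-2\pi nu|>T/2$ contribute $O(T^{1/2}\Lo^2)$. In the other
terms $c(n)n^{-\kappa}\ll u\Lo/T$, and the points $2\pi nu$ have spacing
$2\pi u$. These terms therefore contribute
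$\ll u\Lo T^{1/2}(T^{-1/2}+\Lo/u)=u\Lo+T^{1/2}\Lo^2$.
\end{proof}

Let $Q\ge1$ be a parameter. For a fraction $b/v$ in lowest terms, let
$e^{\flat}(b/v)$ and $e^{\sharp}(b/v)$ be the parts of the right side of
\eqref{gauss} with $\cond\chi\le Q$ and $\cond\chi>Q$, respectively. This
defines two functions on $\mathbb{Q}/\mathbb{Z}$ with
$e=e^{\flat}+e^{\sharp}$. Put
\[
\mathcal{M}(u):=u^{1-\alpha}\sum_{nu\le T/2\pi}c(n)e^{\flat}(nu),\qquad
\E(f):=\sum_{k\le N}\frac{x(k)}{k^{1-\alpha}}
\sum_{n\le kT/2\pi}f(n)e^{\sharp}(n/k),
\]
and let $a:=c*(ys_{-\alpha})=1*(\Lambda s_{-\alpha})*(ys_{-\alpha})$. We
multiply the formula of Theorem \ref{onefraction} by $x(k)y(h)/h$ and sum over
$h,k\le N$. The first main term gives the two sums in the first line of
\eqref{formula}, whose total we denote by $\mathcal{D}$. In the terms with
$e^{\flat}$ we extract the greatest common divisor $g$ of $h$ and $k$. In the
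terms with $e^{\sharp}$ we combine $n$ and $h$ into one variable. This gives
\begin{equation}\label{split}
\begin{split}
S(\alpha,T,X,Y)&=\mathcal{D}
-\sum_{g\le N}\sum_{\substack{h,k\le N/g\\(h,k)=1}}
\frac{y(gh)x(gk)}{gh}\mathcal{M}(h/k)-\E(a)\\
&\qquad+O\Big(T^{\frac12+\e}\Big(\|x\|_1\Big\|\frac{y(n)}{n}\Big\|_1
+\|y\|_1\Big\|\frac{x(n)}{n}\Big\|_1\Big)\Big).
\end{split}
\end{equation}
The next two results are proved in Sections \ref{secM} and \ref{secE}.

\begin{theorem}\label{Mthm}
Let $h,k\le N$ be coprime. Then
\[
\mathcal{M}(h/k)+\frac{\mathcal{F}_{\alpha,h,k}(T)}{k}\ll
\begin{cases}
\tau(k)^2k^{-1}T\exp(-\tfrac{\eta}{4}\sqrt{\Lo})
&\text{if $Q=\Lo^B$ with $B>0$ fixed,}\\[2pt]
T^{\Theta+\e}h^{1-\Theta}k^{\Theta-\frac12}
&\text{if $Q=N$ and \textup{GRH($\Theta$)} holds.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{Ethm}
Assume \eqref{divbound}, and let $Q=\Lo^B$ with $B>0$ fixed. Then
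$\E(a)\ll T\Lo^{C}Q^{-1/3}$, where $C$ does not depend on $B$.
\end{theorem}

Inserting Theorem \ref{Mthm} into \eqref{split} produces the remaining main
term of \eqref{formula}. For part (i) we take $Q=\Lo^B$ with $B=3(A+C)$, so
that $\E(a)\ll T\Lo^{-A}$. The errors from Theorem \ref{Mthm} total
\[
\ll T\exp(-\tfrac{\eta}{4}\sqrt{\Lo})
\sum_{g,h,k\le N}\frac{|y(gh)x(gk)|\tau(k)^2}{ghk}\ll T\Lo^{-A}.
\]
For part (ii) we take $Q=N$. Then $e^{\sharp}(n/k)=0$ for all $k\le N$, so
$\E(a)=0$. The errors from Theorem \ref{Mthm} now total
\[
\ll T^{\Theta+\e}\sum_{g}\sum_{(h,k)=1}
\frac{|y(gh)|}{(gh)^{\Theta}}\,\frac{|x(gk)|(gk)^{\Theta-\frac12}}{g^{1/2}}
\le T^{\Theta+\e}\Big\|\frac{y(n)}{n^{\Theta}}\Big\|_1
\big\|n^{\Theta-\frac12}x(n)\big\|_1 .
\]
The last assertion of (ii) follows by summing powers of $n$. \qed

\section{Proof of Theorem \ref{Mthm}: Evaluating $\mathcal{M}$}\label{secM}

In the sum defining $\mathcal{M}(h/k)$, put $d=(n,k)$, $n=dr$ and $k=dv$. Then
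$nh/k=rh/v$ in lowest terms, and so
\begin{equation}\label{Mchars}
\mathcal{M}(h/k)=\Big(\frac hk\Big)^{1-\alpha}\sum_{dv=k}\frac{1}{\varphi(v)}
\sum_{\substack{\chi\bmod v\\ \cond\chi\le Q}}G(\overline{\chi})\chi(h)
\sum_{r\le z_v}c(dr)\chi(r),\qquad z_v:=\frac{vT}{2\pi h}.
\end{equation}
Note that $T^{1/2}\le z_v\le T^{3/2}$.

Fix $v$ and $\chi$, let $\psi$ be the primitive character inducing $\chi$, and
write $m':=m/(m,k)$. If $(r,v)=1$ then $(dr,k)=d$, so $m\mid dr$ holds if and
only if $(m,k)\mid d$ and $m'\mid r$. The condition $(m,k)\mid d$ says that $v$
divides $k/(m,k)$. It therefore implies $(m',v)=1$, and hence
$\chi(m')=\psi(m')$. From the definition of $c$ we obtain, for
$\sigma\ge\kappa$,
\begin{equation}\label{series}
\sum_{r\ge1}\frac{c(dr)\chi(r)}{r^s}=L(s,\chi)P_{\chi}(s),\qquad
P_{\chi}(s):=\sum_{\substack{m\ge1\\ v\mid k/(m,k)}}
\frac{\Lambda(m)}{m^{\alpha}}\frac{\psi(m')}{(m')^s}.
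\end{equation}
The series for $P_\chi(s)$ and for $-(L'/L)(s+\alpha,\psi)$ have the same terms
when $(m,k)=1$. In either series, the powers of a prime $p$ with $p^j\,\|\,k$
contribute a sum which converges absolutely for $\sigma\ge\frac12$ and is
$O(j\log p)$ there. Thus, for $\sigma\ge\frac12$,
\begin{equation}\label{Pbound}
P_{\chi}(s)=-\frac{L'}{L}(s+\alpha,\psi)+O(\Lo),\qquad
|L(s,\chi)|\le\tau(v)|L(s,\psi)|,
\end{equation}
and the term $O(\Lo)$ is holomorphic.

We apply Lemma \ref{perron} to \eqref{series} with $z=z_v$. Since
$c(dr)\ll r^{|\alpha|}\log(rT)$, its error term is $O(\Lo^2(1+z_v/V))$. We then
move the segment of integration to $\sigma=\sigma_1$, where in the two cases of
the theorem we take
\[
(\sigma_1,V)=\big(1-\eta/\sqrt{\Lo},\ \exp(\sqrt{\Lo})\big)
\qquad\text{and}\qquad(\sigma_1,V)=(\Theta+\e,\ T^2),
\]
with $\e<1-\Theta$. On the three new sides we use \eqref{Pbound}, together with
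\ref{L1} or \ref{L2}. It follows that the innermost sum in \eqref{Mchars}
equals the sum of the residues of $L(s,\chi)P_\chi(s)z_v^s/s$ that are crossed,
with an error
\[
O\big(\tau(v)z_v\exp(-\tfrac{\eta}{3}\sqrt{\Lo})\big)
\qquad\text{or}\qquad O(z_v^{\Theta}T^{\e}),
\]
respectively. In the first case there are at most $Q^2$ characters for each
$v$, and $|G(\overline{\chi})|\le Q^{1/2}$. In the second there are
$\varphi(v)$ characters, and $|G(\overline{\chi})|\le v^{1/2}$. The total error
in \eqref{Mchars} is accordingly
\[
\ll\frac{T}{k}\,Q^{5/2}\exp(-\tfrac{\eta}{3}\sqrt{\Lo})
\sum_{v\mid k}\frac{v\tau(v)}{\varphi(v)}
\qquad\text{or}\qquad
\ll T^{\e}\,\frac hk\sum_{v\mid k}v^{1/2}\Big(\frac{vT}{h}\Big)^{\Theta},
\]
and these are within the stated bounds.

It remains to add up the residues. They occur only for the principal character
modulo $v$, for which we write $P_v$ in place of $P_\chi$. Here
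$G(\overline{\chi})=\mu(v)$ and $L(s,\chi)=\zeta(s)\Phi(s,v)$, and the only
possible poles are simple ones at $s=1$ and $s=1-\alpha$.

The residue at $s=1$ is $\varphi(v)P_v(1)T/(2\pi h)$. The sum of $\mu(v)$ over
$v\mid k/(m,k)$ detects the condition $k\mid m$, so \eqref{series} gives
\[
\sum_{v\mid k}\mu(v)P_v(s)
=\sum_{k\mid m}\frac{\Lambda(m)}{m^{\alpha}}\Big(\frac km\Big)^{s}
=-\one_{k=1}\frac{\zeta'}{\zeta}(s+\alpha)
+\frac{\Lambda(k)}{k^{\alpha}\Phi(s+\alpha,k)} .
\]
By analytic continuation the outer expressions agree at $s=1$. The residues at
$s=1$ therefore contribute to \eqref{Mchars} the amount
\begin{equation}\label{res1}
-\frac{T}{2\pi k}\Big(\frac{\one_{k=1}}{h^{\alpha}}\frac{\zeta'}{\zeta}(1+\alpha)
-\frac{\Lambda(k)}{h^{\alpha}\Phi(1+\alpha,k)}\Big).
\end{equation}
By \eqref{Pbound}, $P_v$ has residue $1$ at $s=1-\alpha$. The residues at this
point therefore contribute
\begin{equation}\label{res2}
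\frac{\zeta(1-\alpha)}{1-\alpha}\Big(\frac{T}{2\pi k}\Big)^{1-\alpha}
\sum_{v\mid k}\frac{\mu(v)}{\varphi(v)}v^{1-\alpha}\Phi(1-\alpha,v).
\end{equation}
The sum over $v$ equals
\[
\prod_{p\mid k}\Big(1-\frac{p^{1-\alpha}-1}{p-1}\Big)
=\frac{k}{\varphi(k)}\Phi(\alpha,k).
\]
Hence \eqref{res1} and \eqref{res2} add up to
$-\mathcal{F}_{\alpha,h,k}(T)/k$. \qed

\section{Proof of Theorem \ref{Ethm}: Bounding $\E$}\label{secE}

Put $U:=(NT)^{1/3}$. Then $N\le U\ll T^{(1+\vartheta)/3}$, and $\E(f)$ depends
only on the values $f(n)$ with $n\le U^3$. We call a quantity \emph{small} if
it is $O(T\Lo^{C}Q^{-1/3})$ for some $C$ independent of $B$. Since
$(1+\vartheta)/3<1/2$, the quantity $UT^{1/2+\e}$ is small for a suitable
$\e>0$. Exponents written as $O(1)$ in this section do not depend on $B$.

\begin{lemma}\label{types}
Let $f,g\in\Ring$. Then $\E(f*g)$ is small in each of the following cases.
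\begin{enumerate}[label=\textup{(\alph*)}]
\item Both $f$ and $g$ are supported on $[1,U^2]$.
\item The function $f$ is the restriction to $(U^2,\infty)$ of $1$,
$s_{-\alpha}$ or $s_{-\alpha}\log$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we start from
\begin{equation}\label{bilinear}
\E(f*g)=\sum_{k\le N}\frac{x(k)}{k^{1-\alpha}}
\sum_{mn\le kT/2\pi}f(m)g(n)e^{\sharp}(mn/k).
\end{equation}

(a) To reduce the fraction $mn/k$, put $d_1=(m,k)$ and $d_2=(n,k/d_1)$. Thus
\[
k=d_1d_2v,\qquad m=d_1m_1,\qquad n=d_2m_2,\qquad (m_1,d_2v)=(m_2,v)=1,
\]
and $mn/k=m_1m_2/v$ in lowest terms. A character modulo $v$ of conductor $q$
has the form $r\mapsto\psi(r)\one_{(r,\ell)=1}$, where $v=\ell q$ and $\psi$ is
primitive modulo $q$. By the definition of $e^{\sharp}$,
\[
\E(f*g)\ll\sum_{\substack{d_1d_2\ell q\le N\\ q>Q}}
\frac{|x(d_1d_2\ell q)|\,q^{1/2}}{d_1d_2\ell q\,\varphi(\ell q)}
\ \sumstar_{\psi\bmod q}\bigg|
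\sum_{\substack{m_1m_2\le\ell qT/2\pi\\(m_1,d_2\ell)=(m_2,\ell)=1}}
f(d_1m_1)g(d_2m_2)\psi(m_1m_2)\bigg|.
\]
Fix $d_1,d_2,\ell$, and put $W:=\tau(d_1)\tau(d_2)\tau(\ell)\Lo$. Split the
remaining variables into $O(\Lo^3)$ boxes $R<q\le2R$, $M_j\le m_j<2M_j$. We
need only consider boxes with
\[
Q\le R\le N\le U,\qquad M_1,M_2\le U^2,\qquad M_1M_2\le\ell RT .
\]
On such a box, the weight in front of the sum over $\psi$ is
$\ll W^{O(1)}R^{\e-3/2}/(d_1d_2\ell^2)$. The coprimality conditions do not
involve $q$, so they can be absorbed into the coefficients. By Lemma
\ref{sieve}, the sum over $q$ and $\psi$ without the weight is
\begin{align*}
&\ll W^{O(1)}\big(M_1M_2(M_1+R^2)(M_2+R^2)\big)^{1/2}\\
&\ll W^{O(1)}\big(M_1M_2+(M_1M_2)^{1/2}RU\big)
\ll W^{O(1)}\,\ell R^{3/2}\big(TR^{-1/2}+UT^{1/2}\big).
\end{align*}
Multiplying these bounds and summing, we find that
\[
\E(f*g)\ll\big(TQ^{-1/3}+UT^{1/2+\e}\big)
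\sum_{d_1,d_2,\ell\le N}\frac{W^{O(1)}}{d_1d_2\ell}.
\]
The last sum is $\ll\Lo^{O(1)}$, so $\E(f*g)$ is small.

(b) The bound for Gauss sums gives $|e^{\flat}|\le Q^{1/2}$, and hence
$|e^{\sharp}|\le2Q^{1/2}$. Let $j\le k$ be the denominator of $n/k$ in lowest
terms. The function $m\mapsto e^{\sharp}(mn/k)$ has period $j$, and its sum
over a period is
\[
\sum_{v\mid j}\ \sum_{\substack{b\bmod v\\(b,v)=1}}e^{\sharp}(b/v)=0,
\]
because only nonprincipal characters occur in $e^{\sharp}$. Its sum over any
interval is therefore $O(kQ^{1/2})$. On $[1,T^2]$ the function $f$ has maximum
modulus and total variation $O(\Lo)$. By partial summation, the sum over $m$ in
\eqref{bilinear} is $O(kQ^{1/2}\Lo)$ for each $k$ and $n$. Only $n\le U$ can
occur, since $m>U^2$. Hence $\E(f*g)\ll NUT^{\e}$, which is small.
\end{proof}

The rest of the proof is algebra. Define
\[
\I:=\{f\in\Ring:\ \E(f*g)\text{ is small for every }g\in\Ring\},
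\]
where the constants in the word ``small'' may depend on $f$ and $g$. As $\E$ is
linear, $\I$ is an ideal of $\Ring$. Write $f_U$ for the restriction of $f$ to
$[1,U]$, and call $f\in\Ring$ \emph{tame} if $f\equiv f_U\pmod{\I}$.

\begin{lemma}\label{tame}
The following functions are tame:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $f\in\Ring$ supported on $[1,U^2]$;
\item the functions $1$, $s_{-\alpha}$ and $s_{-\alpha}\log$;
\item sums, differences and convolutions of tame functions;
\item the function $\lambda:=\Lambda s_{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f-f_U$ is supported on $(U,U^2]$. Hence $\E((f-f_U)*g)$ is
unchanged when $g$ is restricted to $[1,U^2]$, and Lemma \ref{types}(a) shows
that $f-f_U\in\I$.

(ii) The restriction of each of these functions to $(U,U^2]$ lies in $\I$ by
(i). Its restriction to $(U^2,\infty)$ lies in $\I$ by Lemma \ref{types}(b).

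(iii) Only convolutions need an argument. If $f$ and $g$ are tame, then
\[
f*g\equiv f_U*g_U\equiv(f_U*g_U)_U=(f*g)_U\pmod{\I},
\]
where the second congruence is (i).

(iv) Twisting $\Lambda*1=\log$ by $s_{-\alpha}$ gives
$\lambda*s_{-\alpha}=s_{-\alpha}\log$, and so
\begin{equation}\label{lambdaid}
(\lambda-\lambda_U)*s_{-\alpha}=s_{-\alpha}\log-\lambda_U*s_{-\alpha}.
\end{equation}
The right side is tame by (i)--(iii), and the left side vanishes on $[1,U]$.
Both sides therefore lie in $\I$. Convolving with $\mu s_{-\alpha}$, which is
the inverse of $s_{-\alpha}$ in $\Ring$, gives $\lambda-\lambda_U\in\I$.
\end{proof}

By \eqref{divbound} the function $ys_{-\alpha}$ lies in $\Ring$, and it is
supported on $[1,U]$. Lemma \ref{tame} now shows that
$a=1*\lambda*(ys_{-\alpha})$ is tame. If $\iota$ denotes the identity element
of $\Ring$, then
\[
\E(a)=\E\big((a-a_U)*\iota\big)+\E(a_U*\iota).
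\]
The first term is small because $a-a_U\in\I$, and the second is small by Lemma
\ref{types}(a). This proves Theorem \ref{Ethm}, and completes the proof of
Theorem \ref{mainthm}. \qed

\end{document}
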